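# Channel Coding for Bosonic Gaussian Channels with Photon-Number Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order coding rate of every phase-insensitive bosonic Gaussian channel, allowing entangled codewords and arbitrary decoding measurements. Under a maximal photon-number constraint, we find the logarithm of the optimal code size up to an additive constant. We also find the second-order term under a mean and variance constraint and under a mean constraint alone. Our codes are mixtures of at most three shells of fixed photon number. The converse combines a majorization inequality within each shell with a bound on the benefit of superposing different shells.

**Index Terms:** Channel coding, bosonic Gaussian channels, second-order coding rate, third-order term, majorization.

## I. Introduction

A code for $n$ uses of an optical channel assigns an $n$-mode quantum state to each message. Let $\mathsf N$ be the result of counting all photons in the codeword of a uniformly chosen message. Three ways of limiting this cost are

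$$\mathsf N\le n\Gamma\ \text{ almost surely},\tag{1}$$
$$\mathbb E[\mathsf N]\le n\Gamma\ \text{ and }\ \operatorname{Var}(\mathsf N)\le nv,\tag{2}$$
$$\mathbb E[\mathsf N]\le n\Gamma.\tag{3}$$

The second is the optical form of the constraint that Mahmood and Wagner [1] analyzed for the additive white Gaussian noise (AWGN) channel. Let $M^*_{\max}$, $M^*_{\rm mv}$ and $M^*_{\rm mean}$ be the largest code sizes under (1), (2) and (3) with average error probability at most $\epsilon\in(0,1)$.

A phase-insensitive Gaussian channel is specified by its gain $\tau>0$ and by the mean photon number $b\ge\max(0,\tau-1)$ of its output on vacuum. This family contains the pure-loss ($b=0$), thermal, additive-noise and amplifier channels. We exclude the identity channel. The capacity [2] is

$$C(\Gamma)=g(B)-g(b),\qquad B=\tau\Gamma+b,\qquad g(x)=(x+1)\log(x+1)-x\log x.\tag{4}$$

The strong converse holds when $\mathbb P(\mathsf N>\lceil n\Gamma\rceil)\to0$ and fails under (3) [3], [4]. Adesso, Lami and Giovannetti [5] recently treated all single-mode Gaussian channels. They proved an exponential strong converse under (1) and showed that the first-order rate under (3) is $C(\Gamma/(1-\epsilon))$.

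Wilde, Renes and Guha [6] began the second-order study. For pure loss under (3), they proved an achievability bound with dispersion $B(1+B)\log^2(1+1/B)$ and left the optimal second-order behavior open. In finite dimension, matching bounds are known for image-additive channels [7], for entanglement-breaking channels [8], and for classical-quantum channels with mean and variance constraints [9]. The channels here are infinite-dimensional and need not break entanglement. We know of no earlier matching second-order converse for any of them.

Put $\beta=\log(1+1/B)$ and $\beta_0=\log(1+1/b)$, with $\beta_0=0$ if $b=0$. Then $C'(\Gamma)=\tau\beta$. Define

$$V(\Gamma)=\beta^2\,\Gamma\tau(1+2b-\tau)+(\beta_0-\beta)^2\,b(1+b).\tag{5}$$

Let $\ell_n=\frac12\log n$ if $b=0$, and $\ell_n=0$ otherwise. With $\Gamma_\epsilon=\Gamma/(1-\epsilon)$, we prove that

$$\log M^*_{\max}=nC(\Gamma)+\sqrt{nV(\Gamma)}\,\Phi^{-1}(\epsilon)-\ell_n+O(1),\tag{6}$$
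$$\log M^*_{\rm mv}=nC(\Gamma)+r^*\sqrt n+o(\sqrt n),\tag{7}$$
$$\log M^*_{\rm mean}=nC(\Gamma_\epsilon)-(1+o(1))\sqrt{V(\Gamma_\epsilon)\,n\log n}.\tag{8}$$

Here $\Phi$ is the standard normal CDF and $r^*$ is given in Definition 3. For pure loss, (5) is smaller than the dispersion in [6] by the factor $(1-\tau)/(1+\tau\Gamma)$. The term $+\frac12\log n$ of the AWGN channel [10], [11] is absent from (6). Expansions (7) and (8) have the same form as the AWGN results in [1] and [12].

Our plan comes from [1]. There, the input is split into spheres of fixed power, symmetry reduces each sphere to a scalar problem, and the outputs are compared with a product distribution. The distribution over spheres is optimized last. We replace spheres by eigenspaces of the total photon number, which we call shells. For achievability, a codeword puts all its photons into one randomly oriented mode, and its error probability is bounded in terms of two photon counts (Section III).

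The converse meets two obstacles with no AWGN counterpart. First, the states in one shell are not all rotations of each other. We use the majorization theorem of Lieb and Solovej [13] to show that the one-mode states are extremal. Second, a codeword can be a superposition of shells. We control this by splitting the channel according to the net number of photons lost. To reach the $O(1)$ remainder in (6), we also prove an anti-concentration bound for the output spectrum of an arbitrary input (Section IV).

## II. Preliminaries

Logarithms are natural. We abbreviate $C(\Gamma),C'(\Gamma),V(\Gamma)$ to $C,C',V$ and set $K=\lfloor n\Gamma\rfloor$. The letter $A$ denotes a constant that may change from line to line. Constants never depend on $n$ or on the code, and $n$ is always sufficiently large.

On $n$ modes, let $a_1,\dots,a_n$ be the annihilation operators and $\hat N=\sum_i a_i^\dagger a_i$. The shell $\hat N=k$ is $\mathcal H_k=\mathrm{Sym}^k(\mathbb C^n)$, with projector $\Pi_k$ and dimension $d_k=\binom{k+n-1}{k}$. A *test* is an operator $0\le\Lambda\le I$. We write $X_+$ for the positive part of $X$, and $\{X>Y\}$ for the projector onto the support of $(X-Y)_+$. The pinching inequality states that $X\le\nu\sum_iP_iXP_i$ if $X\ge0$ is supported on the sum of $\nu$ orthogonal projectors $P_i$.

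The channel is pure loss of transmissivity $\eta=\tau/(1+b)$ followed by a quantum-limited amplifier of gain $1+b$ [4]. Put $q=b/(1+b)$. The $n$-fold channel $\mathcal W$ has the Kraus operators [14]

$$W_{\mathbf s,\mathbf r}=\sqrt{\frac{(1-q)^nq^{|\mathbf s|}(1-\eta)^{|\mathbf r|}}{\mathbf s!\,\mathbf r!}}\;(a^\dagger)^{\mathbf s}\,\big(\eta(1-q)\big)^{\hat N/2}a^{\mathbf r},\qquad \mathbf s,\mathbf r\in\mathbb N_0^n,\tag{9}$$

in multi-index notation. It is covariant under unitary rotations of the $n$ modes. Following the channel $(\tau,b)$ by $(\tau',b')$ gives the channel $(\tau'\tau,\tau'b+b')$.

**Definition 1.** A code of size $M$ consists of $n$-mode states $\rho^{(1)},\dots,\rho^{(M)}$ and tests with $\sum_m\Lambda_m\le I$. Its error probability is $P_e=1-\frac1M\sum_m\operatorname{Tr}\Lambda_m\mathcal W(\rho^{(m)})$. Its photon number has the law $\mathbb P(\mathsf N=k)=\frac1M\sum_m\operatorname{Tr}\Pi_k\rho^{(m)}$.

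**Definition 2.** Let $\sigma=\sum_ls_l\Pi_l$, with $s_l=(1+B)^{-n}e^{-\beta l}$, be the thermal state with $B$ photons per mode. Let $\omega_k$ be the output of $\mathcal W$ on $|k,0,\dots,0\rangle$. It is diagonal in the number basis. Let $U_k$ be its photon count in the first mode and $J$ its total count in the other modes. Set

$$L_k=U_k+J,\qquad S_k=\beta(L_k-nB)-\beta_0(J-nb),\qquad F_k(t)=\operatorname{Tr}(\omega_k-t\sigma)_+.$$

**Lemma 1.** *The variables $U_k$ and $J$ are independent, and each is a sum of independent variables with uniformly exponential tails. The variable $S_k$ is stochastically increasing in $k$, and*

$$\mathbb ES_k=C'(k-n\Gamma)+O(1),\qquad \operatorname{Var}S_k=nV+O(1+|k-n\Gamma|).$$

*Moreover, $\max_u\mathbb P(U_k=u)\le A/\sqrt{k+1}$, and*

$$F_k(t)\le\mathbb P\big(S_k>\log t-nC+\tfrac12\log(k+1)-A\big).\tag{10}$$

*Finally, fix $\kappa<C'$ and $A_0$. For $|z|\le A_0\sqrt n$, $K/2\le k\le K$ and $y\ge0$,*

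$$\mathbb P\big(S_k>z-\kappa(K-k)-y\big)\le1-\Phi\Big(\frac z{\sqrt{nV}}\Big)+\frac{A(1+y)}{\sqrt n}.\tag{11}$$

*Proof:* See Appendix A.

The next lemma plays the role that spherical symmetry plays in [1].

**Lemma 2 (Shell Majorization).** *Let $\rho$ be any state on $\mathcal H_k$. Then $\mathcal W(\rho)$ commutes with $\hat N$, and $\Pi_l\mathcal W(\rho)$ is majorized by $\Pi_l\omega_k$ for every $l$. In particular, both have trace $\mathbb P(L_k=l)$. For every test $\Lambda$ and $t>0$,*

$$\operatorname{Tr}\Lambda\mathcal W(\rho)\le F_k(t)+t\operatorname{Tr}\Lambda\sigma.\tag{12}$$

*If $0\le X\le\Pi_l\mathcal W(\rho)$ and $\mu\ge0$, then*

$$\operatorname{Tr}X\le\operatorname{Tr}\Pi_l(\omega_k-\mu)_++\mu\operatorname{rank}X.\tag{13}$$

*Proof:* See Appendix B.

**Definition 3.** As in [1], let $\mathcal K(x,y)$ be the infimum of $\mathbb E\,\Phi(\Theta)$ over real random variables with $\mathbb E\Theta=x$ and $\operatorname{Var}\Theta\le y$. Let $r^*$ solve

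$$\mathcal K\big(r^*/\sqrt V,\ C'^2v/V\big)=\epsilon.$$

By [1, Lemma 3], the infimum is attained by a law with at most three atoms, $\mathcal K$ is strictly increasing in $x$, and $r^*$ exists and is unique. Two atoms in fact suffice [9], but we do not need this.

## III. Achievability Result

The information density of a shell is replaced here by a ratio of dimensions:

$$\imath_k=\log\frac{d_{L_k}}{d_J}-\log\Big(1+\frac J{n-1}\Big).\tag{14}$$

**Lemma 3.** *For every $M$ and every distribution $p$ on $\mathbb N_0$, there is a code of size $M$ whose codewords all have photon-number distribution $p$, and*

$$P_e\le\sum_kp_k\,\mathbb E\min\{1,Me^{-\imath_k}\}.\tag{15}$$

**Remark 1.** This is an analogue of the random-coding union bound [10]. The decoder orthogonalizes eigenspaces in a fixed order, an idea from quantum multiple hypothesis testing [15], [16].

*Proof of Lemma 3:*

**Achievability Scheme:** Draw $\psi_1,\dots,\psi_M$ independently and uniformly from the unit sphere of $\mathbb C^n$. Codeword $m$ is $\sum_kp_k|\psi_m^{\otimes k}\rangle\langle\psi_m^{\otimes k}|$.

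The decoder first measures $\hat N$. Suppose the result is $l$. For $0\le j\le l$, let $Q^m_j$ project onto the vectors of $\mathcal H_l$ with exactly $j$ photons outside the mode $\psi_m$. We write $Q^m_{\le j}$, $Q^m_{<j}$ and $Q^m_{>j}$ for the corresponding sums. Counting number states gives

$$\operatorname{Tr}Q^m_{\le j}=d_j,\qquad \operatorname{Tr}Q^m_j=\frac{n-1}{n-1+j}\,d_j.$$

Order the pairs $(j,m)$ lexicographically. Let $E_{j,m}$ project onto the span of the ranges of all $Q^{m'}_{j'}$ with $(j',m')<(j,m)$. Define $E^+_{j,m}$ in the same way with $\le$. The decoder uses the mutually orthogonal projectors $\Lambda_m=\sum_j(E^+_{j,m}-E_{j,m})$.

**Analysis:** By covariance, the output for $\psi_m^{\otimes k}$ is a mixture of the states $Q^m_j/\operatorname{Tr}Q^m_j$ with weights $\mathbb P(L_k=l,J=j)$. Fix $l,j,m$.

Let $E'$ project onto the span of the ranges of $Q^{m'}_{\le j}$ for $m'\ne m$. Let $E''$ project onto the span of the ranges of $E'$ and $Q^m_{<j}$. Since $Q^m_j\le E^+_{j,m}$ and $E_{j,m}\le E''$,

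$$\begin{aligned}\operatorname{Tr}Q^m_j(I-\Lambda_m)&\le\operatorname{Tr}Q^m_jE''\\&=\operatorname{Tr}E''-\operatorname{Tr}Q^m_{<j}-\operatorname{Tr}Q^m_{>j}E''\\&\overset{(a)}\le\operatorname{Tr}E'-\operatorname{Tr}Q^m_{>j}E'=\operatorname{Tr}Q^m_{\le j}E'.\end{aligned}$$

Step $(a)$ uses subadditivity of dimension and $E'\le E''$.

The projector $E'$ is independent of $\psi_m$ and has rank at most $Md_j$. Schur's lemma gives $\mathbb EQ^m_{\le j}=(d_j/d_l)\Pi_l$. The last trace therefore has expectation at most $Md_j^2/d_l$. Divide by $\operatorname{Tr}Q^m_j$, take the minimum with $1$, and average over $k,l,j$. This proves (15) on average over codes, and hence for some code. ∎

**Lemma 4.** *Fix $A_0$. Uniformly over $|k-n\Gamma|\le A_0\sqrt{n\log n}$,*

$$\mathbb P(\imath_k<nC+S_k-A\log n)\le1/n.\tag{16}$$

*Uniformly over $z\in\mathbb R$,*

$$\mathbb P(\imath_K\le nC-\ell_n+z)\le\Phi\big(z/\sqrt{nV}\big)+A/\sqrt n.\tag{17}$$

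*Proof:* See Appendix C.

**Theorem 1.** *Fix $\epsilon\in(0,1)$, $\Gamma>0$, $v\ge0$ and a channel $(\tau,b)\ne(1,0)$. Then (6), (7) and (8) hold with $\ge$ in place of equality. The codes use one shell, at most three shells, and two shells, respectively.*

*Proof:* **Maximal constraint.** Put all the mass of $p$ on $K$. If $X$ is an independent unit exponential variable, the right side of (15) equals $\mathbb P(\imath_K\le\log M+X)$. By (17) and the Lipschitz continuity of $\Phi$,

$$P_e\le\Phi\Big(\frac{\log M-nC+\ell_n}{\sqrt{nV}}\Big)+\frac A{\sqrt n}.$$

Solving $P_e\le\epsilon$ for $M$ gives the lower bound in (6).

For the other two constraints we use the following consequence of (16):

$$\mathbb E\min\{1,Me^{-\imath_k}\}\le\mathbb P(S_k\le\log M-nC+A\log n)+2/n.\tag{18}$$

**Mean and variance constraint.** Fix $r<r^*$ and let $M=\lceil e^{nC+r\sqrt n}\rceil$. Take a minimizer $\Theta$ for $\mathcal K(r/\sqrt V,C'^2v/V)$ with at most three atoms. Then $\Xi=(r-\sqrt V\Theta)/C'$ has mean zero and variance at most $v$. Let $p$ be the law of

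$$\big\lfloor n\Gamma+(\sqrt n-n^{1/4})\,\Xi\big\rfloor.$$

Its mean is at most $n\Gamma$. If $v>0$, its standard deviation is at most $(\sqrt n-n^{1/4})\sqrt v+1\le\sqrt{nv}$. If $v=0$, it is a point mass. Thus (2) holds. By (15), (18) and the central limit theorem,

$$\limsup_{n\to\infty}P_e\le\mathbb E\,\Phi\Big(\frac{r-C'\Xi}{\sqrt V}\Big)=\mathbb E\,\Phi(\Theta)<\epsilon.$$

Letting $r\uparrow r^*$ gives the lower bound in (7).

**Mean constraint.** Rename $\Gamma_\epsilon$ as $\Gamma$, so that the constraint reads $\mathbb E\mathsf N\le(1-\epsilon)n\Gamma$. Put $h_n=\sqrt{n\log n}$. Fix $\alpha>\sqrt V$ and $\delta>0$ with $\alpha-C'\delta>\sqrt V$. Let $M=\lceil e^{nC-\alpha h_n}\rceil$ and $k=\lfloor n\Gamma-\delta h_n\rfloor$. By the Berry–Esseen theorem, the right side of (18) is at most

$$\Phi\Big(-(\alpha-C'\delta+o(1))\sqrt{\tfrac{\log n}V}\Big)+O(n^{-1/2})=O(n^{-1/2}).$$

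Give shell $k$ the mass $(1-\epsilon)n\Gamma/k$ and give the rest to the vacuum. Then

$$1-P_e\ge(1-\epsilon)\frac{n\Gamma}k\big(1-O(n^{-1/2})\big)>1-\epsilon.$$

Letting $\alpha\downarrow\sqrt V$ gives the lower bound in (8). ∎

## IV. Converse Result

Let $\rho$ be any $n$-mode state and $p_k=\operatorname{Tr}\Pi_k\rho$. For $c\in\mathbb Z$, the part of the output with net photon loss $c$ is

$$\rho_c=\sum_{|\mathbf r|-|\mathbf s|=c}W_{\mathbf s,\mathbf r}\,\rho\,W_{\mathbf s,\mathbf r}^\dagger.$$

Thus $\mathcal W(\rho)=\sum_c\rho_c$. Each $\rho_c$ may have coherences between shells. However, each of its diagonal blocks comes from one input shell:

$$\Pi_l\,\rho_{k-l}\,\Pi_l=\Pi_l\mathcal W(\Pi_k\rho\Pi_k).\tag{19}$$

Throughout this section, $Y$ is an independent positive random variable with $\mathbb P(Y<y)=y/(1+y)$. Note that $\mathbb E|\log Y|<\infty$.

**Lemma 5.** *Let $\sigma'=\sum_ls'_l\Pi_l\ge0$ have finite trace, let $w$ be a distribution on $\mathbb N_0$, and let $\gamma>0$. Define*

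$$G_k(t)=\sum_l\operatorname{Tr}\Pi_l\,\rho_{k-l}\{\rho_{k-l}>ts'_l\}.$$

*Then $G_k\le p_k$, and every test satisfies*

$$\operatorname{Tr}\Lambda\mathcal W(\rho)\le\gamma\operatorname{Tr}\Lambda\sigma'+\sum_k\mathbb E\,G_k(\gamma w_kY).\tag{20}$$

*If $\sigma'=\sigma$, then for all $\delta,t>0$,*

$$G_k(t)\le p_k\big[F_k(\delta t)+\delta H_k(t)\big],\qquad H_k(t):=\sum_lts_l\operatorname{rank}\{\rho_{k-l}>ts_l\}\le1.\tag{21}$$

**Remark 2.** Inequality (20) applies the argument of Nussbaum and Szkoła [17] separately to each value of $c$.

*Proof of Lemma 5:* Set $w_k=0$ for $k<0$ and $\sigma'_c=\sum_lw_{l+c}s'_l\Pi_l$, so that $\sum_c\sigma'_c=\sigma'$. Fix $c$. Write $\rho_c=\sum_i\lambda_i|e_i\rangle\langle e_i|$ with $\lambda_i>0$. Let $f_j$ be the number basis and $\mu_j$ the corresponding eigenvalues of $\gamma\sigma'_c$. Since $\Lambda\ge\Lambda^2$ and $I-\Lambda\ge(I-\Lambda)^2$,

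$$\begin{aligned}\operatorname{Tr}(I-\Lambda)\rho_c+\gamma\operatorname{Tr}\Lambda\sigma'_c&\ge\sum_{i,j}\Big(\lambda_i|\langle f_j|I-\Lambda|e_i\rangle|^2+\mu_j|\langle f_j|\Lambda|e_i\rangle|^2\Big)\\&\ge\sum_{i,j}\frac{\lambda_i\mu_j}{\lambda_i+\mu_j}|\langle f_j|e_i\rangle|^2.\end{aligned}$$

Subtracting from $\operatorname{Tr}\rho_c$ gives

$$\operatorname{Tr}\Lambda(\rho_c-\gamma\sigma'_c)\le\sum_{i,j}\lambda_i|\langle f_j|e_i\rangle|^2\,\mathbb P(\lambda_i>\mu_jY).$$

Sum over $c$ and put $k=l+c$. Since $\Pi_l\rho_c\Pi_l=0$ when $l+c<0$, this is (20).

The operator $\Pi_l\rho_{k-l}\{\rho_{k-l}>ts'_l\}\Pi_l$ is bounded by the block (19), so $G_k\le p_k$. Its rank is at most that of $\{\rho_{k-l}>ts'_l\}$. If $p_k>0$, divide it by $p_k$ and apply (13) with $\mu=\delta ts_l$. Summing over $l$ gives (21). Finally, $H_k(t)\le\sum_c\operatorname{Tr}\rho_c=1$. ∎

The bound $H_k\le1$ suffices for the second-order terms. The third-order term requires the following improvement.

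**Lemma 6.** *Suppose that $b>0$ and $\eta<1$. If $\rho$ is supported on the shells $K-n^{2/3}\le k\le K$, then $H_k(t)\le A/\sqrt n$ for all $k\le K$ and $t\ge e^{nC/2}$.*

*Proof:* See Appendix D.

**Theorem 2.** *Under the assumptions of Theorem 1, (6), (7) and (8) hold with $\le$ in place of equality.*

*Proof:* Consider any code with $\log M\ge nC+z$, where $z\le n^{2/3}$. Apply Lemma 5 to each codeword with

$$\sigma'=\sigma,\qquad \gamma=\frac{e^{nC+z}}{\sqrt n},\qquad w_k=\frac1{(k+1)(k+2)},\qquad\delta=\frac1{\sqrt n}.$$

Put $\phi_k=\mathbb P(S_k>z-5\log n)$, which is nondecreasing in $k$. For $k\le2n\Gamma$ and $Y\ge1/n$, (10) gives $F_k(\delta\gamma w_kY)\le\phi_k$. For $k>2n\Gamma$, we have $G_k\le p_k$, while $\phi_k\ge1-O(1/n)$ by monotonicity and Chebyshev's inequality. Averaging over messages and using $\sum_m\operatorname{Tr}\Lambda_m\sigma\le1$ gives

$$1-P_e\le\mathbb E[\phi_{\mathsf N}]+A/\sqrt n.\tag{22}$$

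**Mean and variance constraint.** Let $z=r\sqrt n$. Then

$$1-\phi_k-\Phi\Big(\frac{r-C'(k-n\Gamma)/\sqrt n}{\sqrt V}\Big)\to0$$

uniformly in $k$. This holds on each window $|k-n\Gamma|\le A_0\sqrt n$ by Berry–Esseen, and extends to all $k$ by monotonicity. Hence (22) gives

$$P_e\ge\mathbb E\,\Phi(\Theta)-o(1),\qquad\Theta=\frac{r-C'(\mathsf N-n\Gamma)/\sqrt n}{\sqrt V}.\tag{23}$$

Under (2), $\mathbb E\Theta\ge r/\sqrt V$ and $\operatorname{Var}\Theta\le C'^2v/V$. So $P_e\ge\mathcal K(r/\sqrt V,C'^2v/V)-o(1)$, which exceeds $\epsilon$ for every fixed $r>r^*$.

**Mean constraint.** Rename $\Gamma_\epsilon$ as $\Gamma$, as before. Fix $\alpha,\delta>0$ with $\alpha+C'\delta<\sqrt V$. Let $z=-\alpha h_n$ and $k^*=\lceil n\Gamma+\delta h_n\rceil$. By Berry–Esseen, there is a $\theta\in(0,1/4)$ such that

$$1-\phi_{k^*}\ge\Phi\Big(-(\alpha+C'\delta+o(1))\sqrt{\tfrac{\log n}V}\Big)-O(n^{-1/2})\ge n^{-1/2+2\theta}.$$

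It follows that $\phi_k\le k/k^*+1/n$ for every $k$:

- For $k\ge k^*$, this is trivial.
- For $n\Gamma-n^{1/2+\theta}\le k<k^*$, we have $k/k^*\ge1-O(n^{-1/2+\theta})\ge\phi_{k^*}\ge\phi_k$.
- For smaller $k$, Bernstein's inequality and monotonicity give $\phi_k\le1/n$.

By (22), $1-P_e\le(1-\epsilon)n\Gamma/k^*+A/\sqrt n<1-\epsilon$. Letting $\alpha\uparrow\sqrt V$ gives the upper bound in (8).

**Maximal constraint.** Fix $A_0>\sqrt V|\Phi^{-1}(\epsilon)|$. Suppose that $M\ge M_0:=e^{nC-\ell_n+z}$ with $|z|\le A_0\sqrt n$. We show that, uniformly in $z$,

$$P_e\ge\Phi\big(z/\sqrt{nV}\big)-A/\sqrt n.\tag{24}$$

Taking $z$ to be $\sqrt{nV}\Phi^{-1}(\epsilon)$ plus a large constant then gives the upper bound in (6).

We first remove the low shells. Let $Q$ project onto $\hat N<K-n^{2/3}$. For these shells, (10), monotonicity and Bernstein's inequality give $F_k(M_0/n^2)\le n^{-2}$. By pinching and (12),

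$$e_m:=\operatorname{Tr}\Lambda_m\mathcal W(Q\rho^{(m)}Q)\le Kn^{-2}\big(1+M_0\operatorname{Tr}\Lambda_m\sigma\big).$$

The average of $e_m$ is therefore $O(1/n)$. By Cauchy–Schwarz, replacing $\rho^{(m)}$ by $(I-Q)\rho^{(m)}(I-Q)$ lowers its success probability by at most $3\sqrt{e_m}$. Restoring unit trace by adding a multiple of a state on $\mathcal H_K$ cannot lower it further. So at a cost of $O(n^{-1/2})$ in $P_e$, every codeword is supported on $K-n^{2/3}\le k\le K$.

Let $\gamma=M_0/\sqrt n$. It now suffices to prove, for each such codeword $\rho$ and each test $\Lambda$, that

$$\operatorname{Tr}\Lambda\mathcal W(\rho)\le\gamma\operatorname{Tr}\Lambda\sigma'+\sum_kp_k\,\mathbb P\big(S_k>z-\kappa(K-k)-2|\log Y|-A\big)+\frac A{\sqrt n},\tag{25}$$

where $\kappa<C'$, and $\sigma'$ has trace $O(1)$ and does not depend on $\rho$. Averaging (25) over messages and applying (11) conditionally on $Y$ gives (24). There are three cases.

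*Case 1: $b>0$ and $\eta<1$.* Take $\sigma'=\sigma$, $\kappa=C'/2$, and $w_k\propto e^{-\kappa(K-k)}$ on $0\le k\le K$. When $Y\ge1/n$ and $p_k>0$, we have $\gamma w_kY\ge e^{nC/2}$. Lemma 6 and (21) with $\delta=1$ then give

$$G_k(\gamma w_kY)\le p_k\big[F_k(\gamma w_kY)+A/\sqrt n\big].$$

Now (20) and (10) give (25), because the term $\frac12\log(k+1)$ cancels the factor $n^{-1/2}$ in $\gamma$.

*Case 2: $\eta=1$.* Here $\tau=1+b>1$, so $\kappa=\beta$ satisfies $\kappa<C'$. Take $\sigma'=\sigma$ and $w_k\propto e^{-\beta(K-k)}$ on $0\le k\le K$. For $c\le K$, the operator $\gamma\sigma'_c$ from the proof of Lemma 5 equals the constant $\mu_c=\gamma w_Ks_{K-c}$ on the shells that carry $\rho_c$. For $c>K$, $\rho_c=0$. With $R_c=\operatorname{rank}\{\rho_c>\mu_c\}$,

$$\begin{aligned}\operatorname{Tr}\Lambda(\rho_c-\gamma\sigma'_c)&\le\sum_l\operatorname{Tr}\Pi_l\rho_c\{\rho_c>\mu_c\}-\mu_cR_c\\&\le\sum_kp_k\operatorname{Tr}\Pi_{k-c}(\omega_k-\gamma w_k\sigma)_+.\end{aligned}$$

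The second step uses (19) and (13), whose rank terms add up to at most $\mu_cR_c$. Summing over $c$ gives

$$\operatorname{Tr}\Lambda\mathcal W(\rho)\le\gamma\operatorname{Tr}\Lambda\sigma+\sum_kp_kF_k(\gamma w_k),$$

and (10) gives (25).

*Case 3: $b=0$.* Take $\kappa=C'/2$, $w_k\propto e^{-\kappa(K-k)/2}$ on $0\le k\le K$, and

$$s'_l=(M_0d_l)^{-1/2}\,\mathbb 1\{d_l\le M_0\}.$$

If $d_l\le M_0$, then $l\le2nB$ by Stirling's formula. In this range $d_l/d_{l-1}=1+(n-1)/l$ is bounded away from $1$. Hence $\operatorname{Tr}\sigma'=\sum_{d_l\le M_0}\sqrt{d_l/M_0}=O(1)$.

By (19) and Lemmas 1 and 2,

$$\|\rho_c\|\le\operatorname{Tr}\rho_c=\sum_kp_k\,\mathbb P(U_k=k-c)\le A/\sqrt n.$$

So the $l$-th term of $G_k(\gamma w_kY)$ is zero unless $d_l>M_0$ or $w_kY\sqrt{M_0/d_l}<A$. Either condition implies

$$\log d_l>\log M_0-\kappa(K-k)-2|\log Y|-A.$$

On the other hand, $l\mapsto d_ls_l$ is the mass function of a sum of $n$ i.i.d. geometric variables, so it is at most $A/\sqrt n$. This means that

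$$\log d_l\le nC+\beta(l-nB)-\ell_n+A.$$

The $l$-th term of $G_k$ is at most $p_k\mathbb P(L_k=l)$, and $S_k=\beta(L_k-nB)$. Thus (20) gives (25). ∎

**Remark 3.** Inequality (23) holds for every code, so it covers other constraints too. Under the occupation constraint $\mathbb P(\mathsf N>\lceil n\Gamma\rceil)\to0$ of [3], [4], it gives $P_e\ge\Phi(r/\sqrt V)-o(1)$. Together with Theorem 1, this shows that the second-order rate there is also $\sqrt V\Phi^{-1}(\epsilon)$.

**Remark 4.** A coherent-state codeword has a Poisson photon number. If each such codeword has mean at most $n\Gamma$, then (23) gives $P_e\ge\Phi\big(r/\sqrt{V+\Gamma C'^2}\big)-o(1)$. These codes achieve capacity, but they are strictly suboptimal at second order for every $\epsilon<1/2$.

## V. Future Directions

Our proofs need Kraus operators that map shells to shells, so they do not cover the phase-sensitive channels treated in [5]. They also leave the reliability function open. The converse has additive errors of order $n^{-1/2}$, and superpositions of shells may matter when the error probability is exponentially small. It would also be useful to know how much of the gap in Remark 4 can be closed with squeezed light, which is easier to prepare than large number states.

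## Appendix A: Proof of Lemma 1

By (9), each of the $k$ input photons survives the loss with probability $\eta$. Given $m$ survivors, the amplifier adds a sum of $m+1$ independent geometric variables with mass function $(1-q)q^j$. Each has mean $b$ and variance $b(1+b)$.

Hence $U_k$ is the sum of one geometric variable and $k$ i.i.d. variables. Each of the latter is a Bernoulli$(\eta)$ variable times one plus a geometric variable, and has mean $\tau$ and variance $\tau(1+2b-\tau)>0$. Likewise, $J$ is an independent sum of $n-1$ geometric variables. This gives the monotonicity and the moments of $S_k$. Berry–Esseen bounds the atoms of $U_k$ by $A/\sqrt{k+1}$.

On a number state with $u$ photons in the first mode, the log ratio of the eigenvalues of $\omega_k$ and $\sigma$ is

$$nC+S_k+\log\mathbb P(U_k=u)+\log(1+b),\tag{26}$$

with $S_k$ evaluated at that state. Since $F_k(t)$ is at most the probability that (26) exceeds $\log t$, we obtain (10).

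For (11), let $x=K-k$ and $v_k=\operatorname{Var}S_k$, which is of order $n$. By Berry–Esseen, the left side of (11) is at most

$$1-\Phi\Big(\frac{z+(C'-\kappa)x}{\sqrt{v_k}}\Big)+\frac{A(1+y)}{\sqrt n}.$$

Here $z/\sqrt{v_k}=z/\sqrt{nV}+O((1+x)/n)$. The positive term $(C'-\kappa)x/\sqrt{v_k}$ dominates the $O(x/n)$ error, which proves (11). ∎

## Appendix B: Proof of Lemma 2

Define

$$\mathcal T^j(X)=\sum_{i_1,\dots,i_j}a^\dagger_{i_1}\cdots a^\dagger_{i_j}\,X\,a_{i_j}\cdots a_{i_1}=j!\sum_{|\mathbf s|=j}\frac{(a^\dagger)^{\mathbf s}Xa^{\mathbf s}}{\mathbf s!}.$$

Up to normalization this is the universal cloner, whose link with optical amplification is well known [18]. Let $\chi_m$ be the projector onto $|m,0,\dots,0\rangle$. We use the following theorem of Lieb and Solovej [13, Theorem 4.2]: *for every state $X$ on $\mathcal H_m$ and every $j\ge0$, $\mathcal T^j(X)$ is majorized by $\mathcal T^j(\chi_m)$.*

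Each operator in (9) maps $\mathcal H_k$ into a single shell, so $\mathcal W(\rho)$ commutes with $\hat N$. Moreover,

$$\Pi_l\mathcal W(\rho)=\sum_{m\le\min(k,l)}c_m\mathcal T^{l-m}(X_m),\qquad X_m=\binom km^{-1}\sum_{|\mathbf r|=k-m}\frac{a^{\mathbf r}\rho\,(a^\dagger)^{\mathbf r}}{\mathbf r!},$$

where the numbers $c_m\ge0$ do not depend on $\rho$. Each $X_m$ is a state on $\mathcal H_m$, because $\sum_{|\mathbf r|=j}(a^\dagger)^{\mathbf r}a^{\mathbf r}/\mathbf r!=\binom{\hat N}j$. For $\rho=\chi_k$ we have $X_m=\chi_m$. Direct evaluation in the number basis gives

$$\mathcal T^{l-m}(\chi_m)=(l-m)!\binom{a_1^\dagger a_1}m\Pi_l.$$

These operators are all nondecreasing functions of $a_1^\dagger a_1$, so one ordering of the number basis sorts them all.

Let $\|X\|_{(R)}$ denote the sum of the $R$ largest eigenvalues of $X$. It is subadditive, and it is additive on operators sorted by a common basis. Therefore

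$$\|\Pi_l\mathcal W(\rho)\|_{(R)}\le\sum_mc_m\|\mathcal T^{l-m}(X_m)\|_{(R)}\le\sum_mc_m\|\mathcal T^{l-m}(\chi_m)\|_{(R)}=\|\Pi_l\omega_k\|_{(R)},$$

with equality for $R=d_l$. This is the claimed majorization.

The function $x\mapsto(x-ts_l)_+$ is convex. Hence $\operatorname{Tr}(\mathcal W(\rho)-t\sigma)_+\le F_k(t)$, which gives (12). For (13), let $R=\operatorname{rank}X$. Then $\operatorname{Tr}X\le\|\Pi_l\omega_k\|_{(R)}$, and each eigenvalue $\lambda$ of $\Pi_l\omega_k$ is at most $(\lambda-\mu)_++\mu$. ∎

## Appendix C: Proof of Lemma 4

Stirling's formula gives $\log d_j=ng(j/n)-\frac12\log n+O(1)$, uniformly for $j/n$ in a compact subset of $(0,\infty)$. If $b=0$, then $J=0$ and $d_J=1$. Outside an event of exponentially small probability, $|L_k-nB|\le nB/2$ and $|J-nb|\le nb/2$. In that case, Taylor expansion of $g$ gives

$$\imath_k\ge nC-\ell_n+S_k-A\Big(1+\frac{(L_k-nB)^2+(J-nb)^2}n\Big).$$

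Bernstein's inequality now gives (16).

For (17), let $X_1,X_2$ be the standardized versions of $U_K,J$, omitting $X_2$ if $b=0$. For a fixed unit vector $\mathbf e$, the last display gives

$$\frac{\imath_K-nC+\ell_n}{\sqrt{nV}}\ge\mathbf e\cdot\mathbf X-\delta(1+|\mathbf X|^2),\qquad\delta=A/\sqrt n.$$

The set on which the right side exceeds a given level is convex, so its coordinate sections are intervals. By independence and Berry–Esseen, we may replace $X_1$ and then $X_2$ by standard normal variables at a cost of $O(n^{-1/2})$. After a rotation, the right side becomes $Z_1-\delta Z_1^2-\delta(1+Z_2^2)$, with $Z_1,Z_2$ independent and standard normal.

We claim that $\mathbb P(Z_1-\delta Z_1^2\le x)\le\Phi(x)+O(\delta)$ uniformly in $x$. The event $|Z_1|>1/(2\delta)$ has probability $O(\delta)$. Outside it, $x<Z_1\le x+\delta Z_1^2$ forces $\frac23|x|\le|Z_1|\le2|x|$. This confines $Z_1$ to a set of length at most $4\delta x^2$ on which its density is at most $e^{-2x^2/9}$. The claim follows. Apply it with $x=z/\sqrt{nV}+\delta(1+Z_2^2)$ and average over $Z_2$ to obtain (17). ∎

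## Appendix D: Proof of Lemma 6

Shifting the summation index gives $H_k(t)\le H_K(te^{\beta(K-k)})$, so we may take $k=K$. We will show that a small amount of extra noise barely changes the output state, but expels most of the thermal mass from every small subspace. Together these facts prevent the likelihood ratio from concentrating near one value.

**Step 1: Reduction to commuting operators.** Add a register with basis $|x\rangle$, $0\le x\le x_0=\lfloor n^{2/3}\rfloor$, and let $\hat x=\sum_xx|x\rangle\langle x|$. The map $T_c=\sum_x\Pi_{K-c-x}\otimes|x\rangle$ is isometric on the support of $\rho_c$, and $T_0$ is isometric on the support of $\rho$. Define

$$\tilde\rho=(\mathcal W\otimes\mathrm{id})(T_0\rho T_0^\dagger)=\sum_cT_c\rho_cT_c^\dagger,\qquad\tilde N=\hat N+\hat x,\qquad\tilde\sigma=\sigma\otimes e^{-\beta\hat x}.$$

The $c$-th summand lies in the eigenspace $\tilde N=K-c$, on which $\tilde\sigma$ equals $s_{K-c}$. So $\tilde\rho$ and $\tilde\sigma$ commute, and $H_K(t)=t\operatorname{Tr}\tilde\sigma\{\tilde\rho>t\tilde\sigma\}$.

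Let $D$ project onto $\tilde N\le(B+1)n$. Under $\tilde\rho$, the law of $\tilde N$ is a mixture of the laws of $L_k+K-k$. Chebyshev's inequality thus gives $\operatorname{Tr}(I-D)\tilde\rho=O(1/n)$. Put

$$\Lambda_t=D\{\tilde\rho>t\tilde\sigma\},\qquad H(t)=t\operatorname{Tr}\tilde\sigma\Lambda_t\le1.$$

Then $H_K(t)\le H(t)+O(1/n)$.

Let $\mathcal P_u$ apply the channel $(e^{-u},(1-e^{-u})B)$ to every mode and leave the register unchanged. This is the quantum Ornstein–Uhlenbeck semigroup [19]. It fixes $\tilde\sigma$.

**Step 2: The output barely changes.** We claim that

$$\|\mathcal P_u(\tilde\rho)-\tilde\rho\|_1=O(n^{-1/2})\quad\text{if }u=O(1/n).\tag{27}$$

The composed channel has parameters $\eta',q'$ within $O(1/n)$ of $\eta,q$. Let $W'_{\mathbf s,\mathbf r}$ be its Kraus operators. Summing the negative binomial series in $\mathbf s$ and then the binomial series in $\mathbf r$ gives

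$$\sum_{\mathbf s,\mathbf r}W'^\dagger_{\mathbf s,\mathbf r}W_{\mathbf s,\mathbf r}=\zeta^n\xi^{\hat N},\qquad\zeta=\frac{\sqrt{(1-q)(1-q')}}{1-\sqrt{qq'}},\qquad\xi=\zeta\sqrt{\eta\eta'}+\sqrt{(1-\eta)(1-\eta')}.$$

Since $\eta,q\in(0,1)$, both $\zeta$ and $\xi$ are $1-O(n^{-2})$. The input has at most $K$ photons. So the two Stinespring dilations, applied to a purification of $T_0\rho T_0^\dagger$, give unit vectors with overlap $1-O(1/n)$. This proves (27).

**Step 3: Small subspaces lose their mass.** Let $\Lambda\le D$ be a nonzero projector that commutes with $\tilde N$ and satisfies $\operatorname{Tr}\tilde\sigma\Lambda\le e^{-nC/3}$. Put

$$\varrho=\frac{\tilde\sigma\Lambda}{\operatorname{Tr}\tilde\sigma\Lambda},\qquad f(u)=\operatorname{Tr}\Lambda\mathcal P_u(\varrho).$$

We claim that there is a $u=O(1/n)$, independent of $\Lambda$, with

$$f(u)\le1/8.\tag{28}$$

First consider a fixed time $u_0$. In this step, primes denote the quantities of Definition 2 for the channel $\mathcal P_{u_0}$, with the same $\sigma$. Since $b'=(1-e^{-u_0})B<B$, the log ratio (26) for this channel is at most

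$$n\log\frac{1+B}{1+b'}+\log(1+B)+\beta U'_k.$$

For $k\le(B+1)n$, we have $\mathbb EU'_k\le e^{-u_0}(B+1)n+B$. Choose $u_0$ so large that the displayed variable has mean at most $nC/12+O(1)$. Bernstein's inequality then gives $F'_k(e^{nC/6})\le e^{-c_1n}$ for these $k$, with $c_1>0$.

Now pinch the register. Each block $\langle x|\varrho|x\rangle$ commutes with $\hat N$ and is supported on $\hat N\le(B+1)n$, and the traces of these blocks sum to $1$. Each test $\langle x|\Lambda|x\rangle$ has $\sigma$-probability at most $e^{\beta x_0-nC/3}$. Applying (12) to $\mathcal P_{u_0}$ gives, for some $c_0>0$,

$$f(u_0)\le(x_0+1)\big(e^{-c_1n}+e^{\beta x_0-nC/6}\big)\le e^{-c_0n}.$$

Next we pass to short times. The parameters of $\mathcal P_u$ satisfy $q/(1-\eta)=e^{-\beta}$. By (9), its Kraus operators therefore satisfy $\sigma^{1/2}W^\dagger_{\mathbf s,\mathbf r}=W_{\mathbf r,\mathbf s}\sigma^{1/2}$. So the adjoint map $\mathcal P^*_u$ is symmetric for the inner product

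$$\langle X,X'\rangle=\operatorname{Tr}X\tilde\sigma^{1/2}X'\tilde\sigma^{1/2}$$

on bounded self-adjoint operators. Since $f(u)=\langle\Lambda,\mathcal P^*_u\Lambda\rangle/\langle\Lambda,\Lambda\rangle$, Cauchy–Schwarz gives $f(u)^2\le f(2u)$.

Let $i$ be the largest integer with $2^i\le c_0n/3$, and put $u=2^{-i}u_0$. Then $u=O(1/n)$ and $f(u)\le f(u_0)^{2^{-i}}\le e^{-3}$. This proves (28).

**Step 4: A recursion for $H$.** Let $t\ge2e^{nC/3}$. Then $\operatorname{Tr}\tilde\sigma\Lambda_{t/2}\le2/t$, so $\Lambda_{t/2}$ is either zero or satisfies the assumptions of Step 3. In a common eigenbasis one checks that

$$D\tilde\rho\le(\tilde\rho-t\tilde\sigma)\Lambda_t+t\tilde\sigma\Lambda_{t/2}+\tfrac t2\tilde\sigma.$$

Apply the positive functional $X\mapsto\operatorname{Tr}\Lambda_t\mathcal P_u(X)$, with $u$ from Step 3. By (27), the left side becomes at least $\operatorname{Tr}\Lambda_t\tilde\rho-A/\sqrt n$. The three terms on the right are bounded as follows:

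- The first is at most $\operatorname{Tr}\Lambda_t\tilde\rho-H(t)$, because $\mathcal P_u$ preserves trace.
- The second is at most $H(t/2)/4$, by $\Lambda_t\le\Lambda_{t/2}$ and (28).
- The third equals $H(t)/2$, because $\mathcal P_u$ fixes $\tilde\sigma$.

Hence

$$H(t)\le\tfrac12H(t/2)+A/\sqrt n.$$

For $t\ge e^{nC/2}$, this can be iterated $\lceil\log_2n\rceil$ times. Since $H\le1$, we conclude that $H(t)\le1/n+2A/\sqrt n$. ∎
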